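\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oF}{\overline F}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\quad\itshape}{\par\medskip}
\numberwithin{equation}{section}

\title{\large\bf A SHORT PROOF OF THE LOGARITHMIC RUIN THEOREM\\ FOR FARIMA AND RELATED PROCESSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbe and McCormick extended the logarithmic form of Cram\'er's ruin estimate from random walks to $(g,F)$-processes, a class which contains fractional ARIMA models. We derive their theorem from one application of dominated convergence, Chernoff's inequality, and an elementary converse to that inequality. The proof requires less of the innovations than the original one. We also determine how regular the coefficients of $g$ must be, and we express the decay constant and the most likely time of ruin in terms of the Lundberg exponent.
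\end{abstract}

\section{Introduction}

Cram\'er's ruin theorem says that a random walk with negative drift and light-tailed increments exceeds a high level with exponentially small probability. Let $M$ be the supremum of the walk. Let $\kappa$ be the Lundberg exponent, that is, the positive point at which the moment generating function of an increment equals $1$. On a logarithmic scale, the theorem reads
\begin{equation}\label{cramer}
 \lim_{t\to\infty}t^{-1}\log\Prob\{M>t\}=-\kappa .
\end{equation}
Barbe and McCormick (2008b), cited below as BM, found what becomes of \eqref{cramer} when the increments carry regularly varying weights, as they do in a FARIMA process. Our aim is a short and self-contained proof of their theorem.

The established route to such estimates has two stages. One first proves a large deviations principle for the process at time $n$. One then passes to the supremum, by showing that very early and very late times do not matter and that the estimate is uniform in between. The second stage was developed by Glynn and Whitt (1994), Duffield and O'Connell (1995), and Duffy, Lewis and Sullivan (2003). The first was carried out for weighted sums by Kiesel and Stadtm\"uller (2000), and for stationary moving averages by Ghosh and Samorodnitsky (2009), who went on to study ruin probabilities in their 2010 paper. BM follow this route, through ten auxiliary statements. They center the process, prove a central limit theorem under a tilted measure, control the rate function with Tauberian and duality theorems, and give a separate argument for early times in each of their two cases.

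We do not center the process, and we normalize it by the level to be crossed rather than by the current time. Its cumulant generating function at time $n$ is then an integral in which $n$ appears only as an endpoint. Dominated convergence gives the limit of this integral, even when the interval of integration shrinks to a point. So early times need no separate estimate, and no uniformity has to be proved. The same limit also disposes of late times. What remains is Chernoff's inequality and its converse, which takes a few lines.

One hypothesis needs care. BM use the regular variation of the weights throughout their proof, but it does not follow from their stated assumptions, and without it the statement can fail. We give an example, and we show that our proof covers every case in which the statement is true.

Section 2 states the theorem, together with its companion for innovations with a heavier tail. Section 3 evaluates the constant. Section 4 collects the general tools, and Section 5 proves the two theorems. Section 6 proves the complements, on which the theorems do not depend.

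\medskip\noindent\textbf{Notation.} We write $\oF=1-F$ and $x^+=\max(x,0)$. The letter $C$ stands for a finite constant whose value may change. Statement numbers attributed to BM are those of their arXiv preprint.

\section{Main result}

Let $g(x)=\sum_{i\ge0}g_ix^i$ converge on $(-1,1)$, and let $X_1,X_2,\dots$ be independent with distribution function $F$. The $(g,F)$-process of Barbe and McCormick (2008a) and its supremum are
\[
 S_n=\sum_{0\le i<n}g_iX_{n-i},\qquad M=\sup_{n\ge0}S_n .
\]
We put $s_n=\sum_{0\le i<n}g_i$, $\Lambda(\lambda)=\log\E e^{\lambda X_1}$ and $m=\Lambda'$.

\begin{stmt}{Standard assumption}
\textup{(a)} All $g_i$ are nonnegative, $g_0$ is positive, and $t\mapsto g(1-1/t)$ is regularly varying at infinity with index $\gamma>0$.

\noindent\textup{(b)} The mean $\mu$ of $F$ is finite and negative, $\Lambda$ is finite on $[0,\infty)$, and $m$ takes every nonnegative value.

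\noindent\textup{(c)} $g_n\sim\gamma s_n/n$ as $n$ tends to infinity.
\end{stmt}

Given (a), condition (c) says that $(g_n)$ is regularly varying with index $\gamma-1$. We return to it after the theorems.

The time scale $V$ is defined, up to asymptotic equivalence, by
\[
 g\bigl(1-1/V(t)\bigr)\sim\Gamma(1+\gamma)\,t .
\]
With $h(u)=\gamma u^{\gamma-1}$, we set
\[
 J(a)=\sup_{\lambda>0}\Bigl(a\lambda-\int_0^1\Lambda\bigl(\lambda h(u)\bigr)\dd u\Bigr),
 \qquad \theta=\inf_{x>0}xJ(x^{-\gamma}).
\]
The change of variable $u\mapsto1-u$ shows that $J$ is the function used in BM.

\begin{stmt}{Theorem 2.1}
Let the standard assumption hold, together with one of the following:

\noindent\textup{(i)} $\limsup_{n\to\infty}\max_{0\le i<n}g_i/g_n<\infty$;

\noindent\textup{(ii)} $\gamma\le1$, and there is $q>1/\gamma$ such that $\oF(x)\le\exp(-x^q)$ for all large $x$.

\noindent Then $J$ is finite on $[0,\infty)$ and
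\begin{equation}\label{main}
 \lim_{t\to\infty}V(t)^{-1}\log\Prob\{M>t\}=-\theta .
\end{equation}
\end{stmt}

Condition (i) is that of Theorem 2.1 in BM. Their second condition has three parts: $\max_{i\le n}g_i/g_n$ tends to infinity, $-\log\oF$ is regularly varying with index $\alpha>1/\gamma$, and $m'$ is regularly varying. It implies our (ii). Indeed, by the first part $(g_n)$ sets only finitely many records. So it is bounded, hence tends to $0$, and $\gamma\le1$. Any $q$ in $(1/\gamma,\alpha)$ then serves. We need no regular variation of $\log\oF$ or of $m'$.

The next result is Theorem 2.2 of BM, without their restriction $\gamma>1/2$. We write $|g|_\beta=(\sum_{i\ge0}g_i^\beta)^{1/\beta}$.

\begin{stmt}{Theorem 2.2}
Let the standard assumption hold, and let $-\log\oF$ be regularly varying with index $\alpha$, where $1<\alpha<1/\gamma$. Put $\beta=\alpha/(\alpha-1)$. Then $|g|_\beta$ is finite and, as $t$ tends to infinity,
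\[
 \log\Prob\{M>t\}\sim|g|_\beta^{-\alpha}\log\oF(t).
\]
\end{stmt}

We now discuss (c). BM state it in their Lemma 5.1.1 and use it throughout. What they assume is that $(g_n)$ is asymptotically equivalent to a monotone sequence if it tends to $0$. By Karamata's theorem, recalled in Section 4, this gives (c) whenever $g_n$ tends to $0$. That covers their case (ii), and also their Theorem 2.2, whose conclusion presupposes that $|g|_\beta$ is finite.

In case (i), some such condition has to be added. Take $g(x)=(3+x)/(1-x^2)$, with coefficients $3,1,3,1,\dots$, and let $F$ be Gaussian with mean $-1$ and variance $1$. Conditions (a), (b) and (i) hold, with $\gamma=1$, $V(t)=t/2$ and $\theta=2$. Thus \eqref{main} would give $\log\Prob\{M>t\}\sim-t$. But $S_{2k}$ is Gaussian with mean $-4k$ and variance $10k$, and $k=\lfloor t/4\rfloor$ gives $\log\Prob\{S_{2k}>t\}\sim-4t/5$.

The exact requirement involves the rescaled weights
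\[
 h_N(u)=Ng_{\lfloor Nu\rfloor}/s_N,\qquad u\ge0 .
\]
Under (a) and (c), $h_N(u)$ tends to $h(u)$ for every $u>0$.

\begin{stmt}{Proposition 2.3}
Assume \textup{(a)}, \textup{(b)} and \textup{(i)}, but not \textup{(c)}. Then \eqref{main} holds if and only if $h_N$ converges to $h$ in measure on every bounded interval.
\end{stmt}

The sufficiency comes from the very proof that we give for Theorem 2.1. That proof therefore yields the statement of BM in all cases where it is true.

\section{When does ruin occur?}

The variational problem which defines $\theta$ can be solved. Let $\kappa$ be the unique positive zero of $\Lambda$, and put
\[
 D=\int_0^1\gamma u^{\gamma-1}m(\kappa u^{\gamma-1})\dd u,
 \qquad T_t=\min\{n:S_n>t\}.
\]

\begin{stmt}{Proposition 3.1}
Under the assumptions of Theorem 2.1, $D$ is positive and finite. The function $x\mapsto xJ(x^{-\gamma})$ decreases strictly up to $\tau=D^{-1/\gamma}$ and increases strictly afterwards, and
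\[
 \theta=\kappa D^{1-1/\gamma}.
\]
Moreover, conditionally on $M>t$, the ratio $T_t/V(t)$ tends to $\tau$ in probability.
\end{stmt}

The last assertion is Theorem 3.1(i) of BM, where uniqueness of the minimizer is a hypothesis. We see that this hypothesis always holds. We do not revisit the rest of that theorem, which describes the paths leading to ruin.

When $\gamma=1$ we get $\theta=\kappa$, as in \eqref{cramer}. For Gaussian innovations with variance $\sigma^2$ and $\gamma>1/2$, we get $\kappa=-2\mu/\sigma^2$ and $D=-\mu/(2\gamma-1)$, which recovers the value of $\theta$ computed in Section 3 of BM.

\section{Generalities}

Theorem 2.1 uses two textbook facts, both in Bingham, Goldie and Teugels (1989).

\medskip\noindent\emph{Karamata's Tauberian theorem} (Corollary 1.7.3). Under (a),
\begin{equation}\label{karamata}
 s_n\sim g(1-1/n)/\Gamma(1+\gamma),
\end{equation}
so that $(s_n)$ is regularly varying with index $\gamma$. If in addition $(g_n)$ is ultimately monotone, then (c) holds. Since $s_n$ diverges, it is enough for this that $(g_n)$ be asymptotically equivalent to a monotone sequence.

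\medskip\noindent\emph{The uniform convergence theorem} (Theorem 1.5.2). Let $f\ge0$ be regularly varying with positive index and bounded on every interval $(0,b]$. Then, for every $b>0$,
\begin{equation}\label{uct}
 \limsup_{y\to\infty}\ \sup_{0<u\le b}f(uy)/f(y)<\infty .
\end{equation}

Call a real function $K$ on $(0,\infty)$ \emph{admissible} if it is convex and differentiable, and if $K(\lambda)/\lambda$ has a finite negative limit at $0$ and tends to infinity at infinity. By (b), $\Lambda$ is admissible. For an admissible $K$ and $a\ge0$, the supremum
\[
 K^*(a)=\sup_{\lambda>0}\bigl(a\lambda-K(\lambda)\bigr)
\]
is attained, at a point where $K'(\lambda)=a$. Being finite and convex, $K^*$ is continuous on $(0,\infty)$.

The following converse to Chernoff's inequality is classical. It is a one-sided form of the G\"artner--Ellis theorem; see Plachky and Steinebach (1975). The proof is the usual tilting argument, written without a change of measure. From now on, $N$ may tend to infinity along any sequence of integers.

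\begin{stmt}{Lemma 4.1}
Let $K$ be admissible, and let $Z_N$ be random variables such that $N^{-1}\log\E e^{\lambda NZ_N}$ tends to $K(\lambda)$ for every $\lambda>0$. Then
\[
 \liminf_{N\to\infty}N^{-1}\log\Prob\{Z_N>1\}\ge-K^*(1).
\]
\end{stmt}

\begin{proof}
Write $\phi_N(\lambda)=\E e^{\lambda NZ_N}$. Fix $\epsilon>0$, and take $\lambda$ with $K'(\lambda)=1+\epsilon$. For $0<\eta<\lambda$, splitting the range of $Z_N$ at $1$ and $1+2\epsilon$ gives
\[
 \phi_N(\lambda)\le e^{\eta N}\phi_N(\lambda-\eta)
 +e^{\lambda(1+2\epsilon)N}\Prob\{Z_N>1\}
 +e^{-\eta(1+2\epsilon)N}\phi_N(\lambda+\eta).
\]
The first and third terms on the right both have exponential rate $K(\lambda)-\epsilon\eta+o(\eta)$ as $\eta$ tends to $0$. For a small fixed $\eta$, they are therefore $o(\phi_N(\lambda))$. So the lower limit in the lemma is at least $K(\lambda)-\lambda(1+2\epsilon)\ge-K^*(1+2\epsilon)$. Let $\epsilon$ tend to $0$.
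\end{proof}

\section{Proofs of the theorems}

\subsection{Preliminary}

In this subsection and the next, the assumptions of Theorem 2.1 are in force. For $x\ge0$ and $\lambda>0$, let
\[
 K_x(\lambda)=\int_0^x\Lambda\bigl(\lambda h(u)\bigr)\dd u .
\]
For $n=N$, the following limit is the Riemann sum approximation of Lemma 5.2.1 in BM. What matters here is that $n$ and $N$ are decoupled and that $x=0$ is allowed.

\begin{stmt}{Lemma 5.1}
The integral $K_x(\lambda)$ is finite. If $N\to\infty$ and $n/N\to x\in[0,\infty)$, then
\[
 N^{-1}\log\E\exp(\lambda NS_n/s_N)\longrightarrow K_x(\lambda).
\]
\end{stmt}

\begin{proof}
By independence,
\begin{equation}\label{cgf}
 N^{-1}\log\E\exp(\lambda NS_n/s_N)=\int_0^{n/N}\Lambda\bigl(\lambda h_N(u)\bigr)\dd u .
\end{equation}
The integrand tends to $\Lambda(\lambda h(u))$ for every $u>0$. The function $\Lambda$ is bounded below on $[0,\infty)$. So it suffices to bound the integrand from above on $(0,b]$, where $b=x+1$, by an integrable function, for all large $N$.

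In case (i), $h_N(u)\le Ch_N(b)$ on $(0,b]$, and $h_N(b)$ converges. A constant will do.

In case (ii), let $p=q/(q-1)$. Young's inequality $yX_1\le y^p/p+(X_1^+)^q/q$ gives
\[
 \Lambda(y)\le y^p/p+C,\qquad y\ge0,
\]
because $\E\exp\bigl((X_1^+)^q/q\bigr)$ is finite. Since $1/p=1-1/q>1-\gamma$, we can choose $\rho$ with $1-\gamma<\rho<1/p$. Applying \eqref{uct} to $f(y)=y^\rho g_{\lfloor y\rfloor}$ gives $h_N(u)\le Cu^{-\rho}$ on $(0,b]$. The integrand is thus at most $C(1+u^{-\rho p})$, which is integrable.
\end{proof}

For $x>0$, the function $K_x$ is admissible. Indeed, the difference quotients of $\Lambda$ are monotone. Monotone convergence therefore lets us differentiate under the integral sign, and shows that $K_x(\lambda)/\lambda$ tends to $\mu x^\gamma$ at $0$ and to infinity at infinity. In particular $J=K_1^*$ is finite on $[0,\infty)$. The substitution $u=xv$ gives
\begin{equation}\label{scaling}
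 K_x(\lambda)=xK_1(\lambda x^{\gamma-1}),\qquad\text{hence}\qquad K_x^*(1)=xJ(x^{-\gamma}).
\end{equation}

\subsection{Proof of Theorem 2.1}

If $s_N\le t<s_{N+1}$, then $N\sim V(t)$ by \eqref{karamata}. Since $\Prob\{M>t\}$ is monotone in $t$, it is enough to show that $N^{-1}\log\Prob\{M>s_N\}$ tends to $-\theta$.

\medskip\noindent\emph{Lower bound.} Let $x>0$. By Lemma 5.1, we may apply Lemma 4.1 to $Z_N=S_{\lfloor xN\rfloor}/s_N$ and $K=K_x$. Thus
\[
 \liminf_{N\to\infty}N^{-1}\log\Prob\{M>s_N\}\ge-K_x^*(1)=-xJ(x^{-\gamma}).
\]
Take the supremum over $x$.

\medskip\noindent\emph{Upper bound.} Since $\sum_{n\ge1}1/(2n^2)<1$, the union bound provides, for each $N$, a time $n=n(N)\ge1$ such that
\begin{equation}\label{onetime}
 \Prob\{M>s_N\}\le2n^2\,\Prob\{S_n>s_N\}.
\end{equation}
Pass to a subsequence along which $N^{-1}\log\Prob\{M>s_N\}$ tends to its upper limit $L$, and $n/N$ tends to some $x$ in $[0,\infty]$.

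If $x$ is finite, then \eqref{onetime}, Chernoff's inequality and Lemma 5.1 give
\[
 L\le-\lambda+K_x(\lambda)\qquad\text{for every }\lambda>0 .
\]
For $x>0$ this means $L\le-xJ(x^{-\gamma})\le-\theta$. For $x=0$ it means $L=-\infty$.

If $x$ is infinite, choose $\lambda$ with $K_1(\lambda)<0$. Lemma 5.1, with $N$ replaced by $n$, gives some $c>0$ such that
\[
 \Prob\{S_n>0\}\le\E\exp(\lambda nS_n/s_n)\le e^{-cn}
\]
for large $n$. Then \eqref{onetime} yields $L=-\infty$. In every case $L\le-\theta$, and the theorem is proved.\qed

\subsection{Proof of Theorem 2.2}

Put $R=-\log\oF$ and $a=|g|_\beta^{-\alpha}$. Like BM, we use the theorem of Kasahara (1978); see Bingham, Goldie and Teugels (1989, Theorem 4.12.7). It says that if $R$ is regularly varying with index $\alpha>1$, then $\Lambda$ is regularly varying with index $\beta$ and
\begin{equation}\label{kasahara}
 \Lambda\bigl(\alpha R(t)/t\bigr)\sim(\alpha-1)R(t).
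\end{equation}
Since $\alpha\gamma<1$, we can choose $p$ with $1/(1-\gamma)<p<\beta$. Then $\sum g_i^p$ is finite, and so is $|g|_\beta$.

\medskip\noindent\emph{Upper bound.} Fix $c$ in $(0,-\mu)$, and let $\Psi(y)=(\Lambda(y)+cy)^+$ for $y\ge0$. This function vanishes near $0$ and is equivalent to $\Lambda$ at infinity. Since $\Lambda(y)\le\Psi(y)-cy$, the union bound and Chernoff's inequality give, for $\lambda\ge1$,
\begin{equation}\label{lundberg}
 \Prob\{M>t\}\le\exp\Bigl(-\lambda t+\sum_{i\ge0}\Psi(\lambda g_i)\Bigr)\sum_{n\ge1}e^{-cs_n}.
\end{equation}
The last series converges. Applying \eqref{uct} to $f(y)=y^{-p}\Psi(y)$ gives $\Psi(\lambda g_i)\le Cg_i^p\Psi(\lambda)$ for all $i$, once $\lambda$ is large. By dominated convergence,
\[
 \sum_{i\ge0}\Psi(\lambda g_i)\sim|g|_\beta^\beta\,\Lambda(\lambda)
\]
as $\lambda$ tends to infinity. Take $\lambda=a\alpha R(t)/t$, and note that $a^\beta|g|_\beta^\beta=a$. By \eqref{kasahara}, the exponent in \eqref{lundberg} is equivalent to $-a\alpha R(t)+a(\alpha-1)R(t)=-aR(t)$.

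\medskip\noindent\emph{Lower bound.} This is the argument of Lemma 5.3.4 in BM. Fix $n$, and let $x_i=g_i^{\beta-1}/\sum_{j<n}g_j^\beta$, so that $\sum_{i<n}g_ix_i=1$. If $X_{n-i}>tx_i$ for all $i<n$ with $g_i>0$, then $S_n>t$. Hence
\[
 -\log\Prob\{M>t\}\le\sum_{i<n,\ g_i>0}R(tx_i)
 \sim R(t)\sum_{i<n}x_i^\alpha
 =R(t)\Bigl(\sum_{i<n}g_i^\beta\Bigr)^{1-\alpha}.
\]
The last factor tends to $a$ as $n$ tends to infinity.\qed

\section{Proofs of the propositions}

\subsection{Proof of Proposition 3.1}

Write $K=K_1$. Differentiating the first identity in \eqref{scaling} with respect to $x$, at $x=1$, gives
\begin{equation}\label{ode}
 \Lambda(\gamma\lambda)=K(\lambda)+(\gamma-1)\lambda K'(\lambda).
\end{equation}
Like $\Lambda$, the function $K$ is strictly convex. So for $a\ge0$ the equation $K'(\lambda)=a$ has a unique root $\lambda_a$, which increases strictly with $a$. Moreover $J(a)=a\lambda_a-K(\lambda_a)$, and $J'(a)=\lambda_a$ for $a>0$. With $a=x^{-\gamma}$, identity \eqref{ode} yields
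\begin{equation}\label{derivative}
 \frac{\mathrm d}{\mathrm dx}\,xJ(x^{-\gamma})=J(a)-\gamma a\lambda_a=-\Lambda(\gamma\lambda_a).
\end{equation}
It also yields $\Lambda(\gamma\lambda_0)=K(\lambda_0)=\min K<0$, so that $\lambda_0<\kappa/\gamma$. Hence $D=K'(\kappa/\gamma)$ is positive and finite, and $\lambda_D=\kappa/\gamma$.

Now $\Lambda$ is negative on $(0,\kappa)$ and positive beyond $\kappa$. So \eqref{derivative} is negative for $x<\tau$ and positive for $x>\tau$. At $x=\tau$ it vanishes, which means $J(D)=\kappa D$. Thus $\theta=\tau\kappa D=\kappa D^{1-1/\gamma}$.

Finally, let $0<\eta<\tau$, and repeat the upper bound of subsection 5.2 with only those times for which $|n/N-\tau|\ge\eta$. The limit $x$ then satisfies $|x-\tau|\ge\eta$. So the probability that $S_n>s_N$ at one of these times is at most $e^{-\theta'N}$, for some $\theta'>\theta$ and all large $N$. For $s_N\le t<s_{N+1}$, this is $o(\Prob\{M>t\})$ by Theorem 2.1, which proves the last assertion.\qed

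\subsection{Proof of Proposition 2.3}

By (i), $g_n$ is ultimately bounded away from $0$. So $\gamma\ge1$, and $h$ extends continuously to $[0,\infty)$. By \eqref{karamata},
\begin{equation}\label{weak}
 \int_0^xh_N(u)\dd u\longrightarrow x^\gamma=\int_0^xh(u)\dd u,\qquad x>0 .
\end{equation}
For $u\le b$ and large $N$, condition (i) gives $h_N(u)\le C\int_b^{b+1}h_N(v)\dd v$. Hence the $h_N$ are uniformly bounded on bounded intervals.

\medskip\noindent\emph{Sufficiency.} Bounded convergence in \eqref{cgf} needs only convergence in measure. So Lemma 5.1 holds, and the proof of Theorem 2.1 uses (c) nowhere else.

\medskip\noindent\emph{Necessity.} Assume \eqref{main}. The part of Proposition 3.1 concerning $J$ involves only $F$ and $\gamma$, so $\theta=K_\tau^*(1)$. Consider the images of Lebesgue measure on $[0,\tau]$ under $u\mapsto(u,h_N(u))$. They are carried by a fixed compact set. So any subsequence has a further subsequence along which they converge weakly, to $\mathrm du\,\nu_u(\mathrm dy)$ say. By \eqref{weak}, the probability measure $\nu_u$ has mean $h(u)$ for almost every $u$. By \eqref{cgf}, Lemma 4.1 applies along this subsequence to $Z_N=S_{\lfloor\tau N\rfloor}/s_N$ and
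\[
 \widetilde K(\lambda)=\int_0^\tau\!\!\int\Lambda(\lambda y)\,\nu_u(\mathrm dy)\dd u ,
\]
which is admissible for the same reason as $K_\tau$.

Suppose that $\nu_u$ is not a point mass for a set of $u$ of positive measure. The strict form of Jensen's inequality then gives $\widetilde K>K_\tau$ on $(0,\infty)$. Since the supremum defining $\widetilde K^*(1)$ is attained, $\widetilde K^*(1)<\theta$, and Lemma 4.1 contradicts \eqref{main}. So $\nu_u$ is the point mass at $h(u)$ for almost every $u$. Integrating $|y-h(u)|$, we conclude that $\int_0^\tau|h_N-h|$ tends to $0$.

To reach other intervals, let $c>0$ and $N'=\lceil cN\rceil$. Then
\[
 h_N(u)=\frac{Ns_{N'}}{N's_N}\,h_{N'}(uN/N'),\qquad
 h(u)=(N'/N)^{\gamma-1}h(uN/N'),
\]
and both prefactors tend to $c^{\gamma-1}$. Therefore $\int_0^{c\tau}|h_N-h|$ tends to $0$ as well.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}

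\item Ph.~Barbe, W.P.~McCormick (2008a). Veraverbeke's theorem at large: on the maximum of some processes with negative drift and heavy tail innovations, arXiv:0802.3638.

\item Ph.~Barbe, W.P.~McCormick (2008b). An extension of a logarithmic form of Cram\'er's ruin theorem to some FARIMA and related processes, arXiv:0811.3460.

\item N.H.~Bingham, C.M.~Goldie, J.L.~Teugels (1989). \textsl{Regular Variation}, Cambridge University Press.

\item N.G.~Duffield, N.~O'Connell (1995). Large deviations and overflow probabilities for the general single-server queue, with applications, \textsl{Math.\ Proc.\ Camb.\ Phil.\ Soc.}, 118, 363--374.

\item K.~Duffy, J.T.~Lewis, W.G.~Sullivan (2003). Logarithmic asymptotics for the supremum of a stochastic process, \textsl{Ann.\ Appl.\ Probab.}, 13, 430--445.

\item S.~Ghosh, G.~Samorodnitsky (2009). The effect of memory on functional large deviations of infinite moving average processes, \textsl{Stoch.\ Proc.\ Appl.}, 119, 534--561.

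\item S.~Ghosh, G.~Samorodnitsky (2010). Long strange segments, ruin probabilities and the effect of memory on moving average processes, arXiv:1002.2751.

\item P.W.~Glynn, W.~Whitt (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue, \textsl{J.\ Appl.\ Probab.}, 31A, 131--156.

\item Y.~Kasahara (1978). Tauberian theorems of exponential type, \textsl{J.\ Math.\ Kyoto Univ.}, 18, 209--219.

\item R.~Kiesel, U.~Stadtm\"uller (2000). A large deviation principle for weighted sums of independent identically distributed random variables, \textsl{J.\ Math.\ Anal.\ Appl.}, 251, 929--939.

\item D.~Plachky, J.~Steinebach (1975). A theorem about probabilities of large deviations with an application to queuing theory, \textsl{Period.\ Math.\ Hungar.}, 6, 343--345.

\end{list}
\end{document}
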